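\documentclass[12pt,a4paper]{amsart}

\usepackage{amsfonts,amsmath,amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\DeclareMathOperator{\mult}{mult}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title[A short proof of effective Matsusaka for surfaces]{A short proof of the effective Matsusaka theorem for surfaces in characteristic $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Di Cerbo and Fanelli which says, for an ample divisor $D$ and a nef divisor $B$ on a smooth surface in positive characteristic, how large $m$ must be taken to make $mD-B$ very ample. The proof applies the Hodge index theorem to one auxiliary divisor and concludes with the trace of Frobenius. It needs neither Bogomolov's inequality nor a separate study of pathological surfaces, and it gives a smaller bound, uniform in the characteristic and in the type of the surface.
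\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

By Matsusaka's big theorem (cf. \cite{matsusaka}), the Hilbert polynomial of an ample divisor $D$ on a smooth complex projective variety determines an integer beyond which every multiple of $D$ is very ample. The two leading coefficients of the polynomial suffice (cf. \cite{km}), and explicit values were found by Siu \cite{siu} and Demailly \cite{demailly}.

For surfaces, the qualitative statement goes back to Matsusaka and Mumford \cite{mm} and holds in every characteristic. Fern\'andez del Busto \cite{fdb} obtained an essentially optimal bound in characteristic zero from Kawamata--Viehweg vanishing. In positive characteristic, where that vanishing fails, Di Cerbo and Fanelli proved the following (cf. \cite[Theorem 1.2]{dcf}).

\begin{thm}[Di Cerbo--Fanelli]\label{original}
Let $X$ be a smooth projective surface over an algebraically closed field of characteristic $p>0$. Let $D$ be an ample divisor and $B$ a nef divisor, with $(X,\oo_X(D))\not\simeq(\pp^2,\oo(1))$. If
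$$m>\frac{2D\cdot(H+B)}{D^2}\big((K_X+2D)\cdot D+1\big),$$
then $mD-B$ is very ample. Here $H$ stands for
\begin{itemize}
\item $K_X+8D$ if $p=3$ and $K_X+19D$ if $p=2$, on quasi-elliptic surfaces of Kodaira dimension one;
\item $2K_X+4D$ if $p\ge3$ and $2K_X+19D$ if $p=2$, on surfaces of general type;
\item $K_X+4D$ on all other surfaces.
\end{itemize}
\end{thm}

The pair $(\pp^2,\oo(1))$ is not excluded in \cite{dcf}, but it has to be. For this pair the condition reads $m>0$, which is trivially sufficient if $B\sim 0$ and is insufficient otherwise.

The proof in \cite{dcf} reduces the theorem to statements of Fujita type, namely that $H$ plus any nef divisor is very ample. These are established one class of surfaces at a time, using Shepherd-Barron's work on unstable bundles and inseparable covers (cf. \cite{sb}), bend-and-break on those covers, and the geography of surfaces in characteristic two. Di Cerbo and Fanelli expected $H=K_X+4D$ to work for all surfaces, and noted that Fujita's conjecture would give this. That conjecture has since been proved for quasi-elliptic surfaces by Chen \cite{chen}, but disproved for surfaces of general type by Gu, Zhang and Zhang \cite{gzz}.

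Our main result gives a short proof of Theorem \ref{original} and shows that the expected bound holds nonetheless.

\begin{thm}\label{main}
Let $X$ be a smooth projective surface over an algebraically closed field of characteristic $p>0$. Let $D$ be an ample divisor and $B$ a nef divisor. Then $mD-B$ is very ample for every integer
$$m>\frac{D\cdot(K_X+4D+B)}{D^2}\big((K_X+2D)\cdot D+2\big).$$
\end{thm}

Writing $a=(K_X+2D)\cdot D$, this is the bound of Theorem \ref{original} with $H=K_X+4D$ and with the factor $2a+2$ replaced by $a+2$.

The proof is short because a Fujita-type theorem with absolute constants is more than the problem requires. The bound already contains a term linear in $a$, so the following much easier statement is enough.

\begin{thm}\label{adjoint}
Let $X$ and $D$ be as in Theorem \ref{main}, and assume that $K_X+2D$ is nef. Let $L$ be a divisor such that $L-tD$ is nef for some rational number
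$$t>2\big((K_X+2D)\cdot D+3\big).$$
Then $K_X+L$ is very ample.
\end{thm}

Both theorems come from one observation: if $K_X+2D$ is nef, then every integral curve $C$ satisfies
$$(K_X+2D+2C)^2\ge 8p_a(C).$$
By the Hodge index theorem, this bounds the degree of a nef divisor on $C$ (Section 3) and the multiplicities of $C$ (Section 4), both linearly in $D\cdot C$. The trace of Frobenius then turns the bound on multiplicities into very ampleness.

Several of these ideas have been used before. The divisor $K_X+2D+2C$ is a variant of the divisor $K_X+2D+C$ of \cite[Lemma 3.2]{dcf}. Bounding multiplicities by adjunction and the index theorem is the method of Bauer \cite[Theorem 3.1]{bauer} and of Bauer and Szemberg \cite{bs}. The argument with the trace is due to Musta\c{t}\u{a} and Schwede \cite[Section 3]{ms}, and we include a full proof of the case we need.

The work closest in method is that of Murayama \cite{murayama}. He combines the last two ideas to prove Fujita-type theorems without the classification of surfaces, for instance that $7K_X+25D$ is very ample. Taking this divisor as $H$ would give a weaker bound than Theorem \ref{original}. The difference here is that we estimate the Seshadri constants of $D$ itself, and not those of an adjoint divisor. For recent results along the route through Bogomolov's inequality, see \cite{yz}.

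\section{Preliminary results}

Throughout, $X$ is a smooth projective surface over an algebraically closed field of characteristic $p>0$, and $D$ is an ample divisor on $X$. Curves are reduced and irreducible, and points are closed. We use freely the basic theory of surfaces in \cite[Chapter V]{hartshorne}, and the fact that two nef $\qq$-divisors have non-negative intersection number. Three standard tools are recalled below.

\subsection{The Hodge index theorem}

We need it in the following well-known form.

\begin{lemma}\label{hodge}
Let $N$ and $P$ be divisors such that $N^2$, $P^2$, $D\cdot N$ and $D\cdot P$ are non-negative. Then
$$P^2\le\frac{(D\cdot P)^2}{D^2}\qquad\text{and}\qquad N\cdot P\le \frac{2(D\cdot N)(D\cdot P)}{D^2}.$$
\end{lemma}

\begin{proof}
Let $N'$ and $P'$ be the orthogonal projections of the classes of $N$ and $P$ to $D^\perp$, where the intersection form is negative definite. Then
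$$0\le -P'^2=\frac{(D\cdot P)^2}{D^2}-P^2\le\frac{(D\cdot P)^2}{D^2},$$
which contains the first inequality. The same holds for $N$, so the Cauchy--Schwarz inequality on $D^\perp$ gives
\[N\cdot P-\frac{(D\cdot N)(D\cdot P)}{D^2}=N'\cdot P'\le\frac{(D\cdot N)(D\cdot P)}{D^2}.\qedhere\]
\end{proof}

\subsection{The cone theorem}

The next result is valid in every characteristic (cf. \cite{mori} and \cite[Sections III.1 and III.2]{kollar}).

\begin{thm}[Mori]
The closed cone of curves of $X$ has the form
$$\overline{NE}(X)=\overline{NE}(X)_{K_X\ge0}+\sum_i\rr_{\ge0}[\ell_i],$$
where each $\ell_i$ is a $(-1)$-curve, a fibre of a $\pp^1$-bundle structure on $X$, or a line in $X\simeq\pp^2$.
\end{thm}

It enters only through a familiar consequence, which is also used in \cite{dcf}.

\begin{corollary}\label{nefadj}
The divisor $K_X+2D$ is nef unless $(X,\oo_X(D))\simeq(\pp^2,\oo(1))$.
\end{corollary}

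\begin{proof}
This is clear on $\pp^2$. On any other surface, $-K_X\cdot\ell_i\le2\le2D\cdot\ell_i$ for all $i$.
\end{proof}

\subsection{The trace of Frobenius}

Let $F\colon X\to X$ be the absolute Frobenius morphism and let $q=p^e$. The $e$-th iterate of the Cartier operator is an $\oo_X$-linear map $F^e_*\omega_X\to\omega_X$ (cf. \cite[Section 1.3]{bk}). It is surjective, since in local coordinates $u,v$ it sends $(uv)^{q-1}du\wedge dv$ to $du\wedge dv$. For any divisor $L$, twisting by $\oo_X(L)$ and applying the projection formula gives a surjection
\begin{equation}\label{trace}
T\colon F^e_*\big(\omega_X(qL)\big)\longrightarrow\omega_X(L).
\end{equation}
For an ideal sheaf $I$, let $I^{[q]}$ be the ideal generated by the $q$-th powers of local sections of $I$. Linearity means that $T(f^q\sigma)=fT(\sigma)$, and so
\begin{equation}\label{linear}
T\Big(F^e_*\big(I^{[q]}\,\omega_X(qL)\big)\Big)\subseteq I\,\omega_X(L).
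\end{equation}

\section{The effective Matsusaka theorem}

Here we deduce Theorems \ref{main} and \ref{original} from Theorem \ref{adjoint}, whose proof occupies Section 4. From now on we write
$$A:=K_X+2D\qquad\text{and}\qquad a:=A\cdot D.$$
If $A$ is nef, then $a\ge0$ and $A^2\ge0$.

\begin{lemma}\label{key}
Assume that $A$ is nef. Let $C\subset X$ be a curve and set $P:=A+2C$. Then
$$P^2\ge 8p_a(C)\ge0\qquad\text{and}\qquad 0<D\cdot P\le(a+2)\,D\cdot C.$$
\end{lemma}

\begin{proof}
Both claims follow from $D\cdot C\ge1$. Indeed $D\cdot P=a+2D\cdot C$, and by adjunction
\[P^2=A^2+4(A+C)\cdot C=A^2+8\big(p_a(C)-1+D\cdot C\big).\qedhere\]
\end{proof}

As a first application we sharpen \cite[Theorem 3.3]{dcf}.

\begin{proposition}\label{threshold}
Assume that $A$ is nef, and let $N$ be a nef divisor. Then $\theta D-N$ is nef for
$$\theta:=(a+2)\,\frac{D\cdot N}{D^2}.$$
\end{proposition}

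\begin{proof}
Let $C$ be a curve and $P=A+2C$. Since $N\cdot A\ge0$, Lemmas \ref{hodge} and \ref{key} give
\[N\cdot C\le\frac{N\cdot P}{2}\le\frac{(D\cdot N)(D\cdot P)}{D^2}\le\theta\,D\cdot C.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $D$ is a line in $\pp^2$, the hypothesis reads $m>1+\deg B$ and the claim is clear. By Corollary \ref{nefadj} we may therefore assume that $A$ is nef.

Take $N:=A+B$ in Proposition \ref{threshold}. As $K_X+4D+B=N+2D$, the hypothesis on $m$ says that $m>\theta+2(a+2)$, that is,
$$t:=m+2-\theta>2(a+3).$$
Let $L:=(m+2)D-N$. Then $L-tD=\theta D-N$ is nef, so $K_X+L=mD-B$ is very ample by Theorem \ref{adjoint}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{original}]
Corollary \ref{nefadj} gives $a\ge0$, hence $2(a+1)\ge a+2>0$. Since $K_X\cdot D>0$ on a surface of general type, each of the listed divisors $H$ satisfies
$$D\cdot(H+B)\ge D\cdot(K_X+4D+B)>0.$$
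So any $m$ allowed in Theorem \ref{original} is allowed in Theorem \ref{main}.
\end{proof}

\section{Effective very ampleness of adjoint divisors}

It remains to prove Theorem \ref{adjoint}. We begin with the second application of Lemma \ref{key}, which says that the Seshadri constant of $D$ is at least $2/(a+3)$ at every point.

\begin{lemma}\label{multiplicity}
Assume that $A$ is nef. For every curve $C\subset X$ and every point $x\in X$,
$$2\mult_xC\le(a+3)\,D\cdot C.$$
\end{lemma}

\begin{proof}
Put $\mu:=\mult_xC$, $P:=A+2C$ and $s:=D\cdot P>0$. Blowing up $x$ lowers the arithmetic genus of $C$ by $\mu(\mu-1)/2$, so $\mu(\mu-1)\le2p_a(C)$. By Lemmas \ref{key} and \ref{hodge}, and since $D^2\ge1$,
$$(2\mu-1)^2\le 8p_a(C)+1\le P^2+1\le s^2+1<(s+1)^2.$$
As $\mu$ and $s$ are integers, $2\mu\le s+1\le(a+3)\,D\cdot C$.
\end{proof}

The following criterion is the surface case of a result of Musta\c{t}\u{a} and Schwede (cf. \cite[Section 3]{ms}). The proof is a version of their argument which treats pairs of points and tangent vectors together.

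\begin{proposition}\label{criterion}
Let $L$ be a divisor on $X$ such that $L^2>16$ and $L\cdot C>4\mult_xC$ for every curve $C$ and every point $x$. Then $K_X+L$ is very ample.
\end{proposition}

\begin{proof}
Let $x,y\in X$ be two points, possibly equal, and let $I:=\mm_x\mm_y$. It suffices to show that the restriction map
$$r\colon H^0\big(X,\omega_X(L)\big)\longrightarrow H^0\big(X,\omega_X(L)\otimes\oo_X/I\big)$$
is always surjective. This gives separation of points when $x\ne y$, and of tangent vectors when $x=y$.

Let $\pi\colon Y\to X$ be the blow-up of the set $\{x,y\}$. Let $E_x$ and $E_y$ be the exceptional curves over $x$ and $y$, which coincide if $x=y$, and put
$$M:=\pi^*L-2E_x-2E_y.$$
Then $M^2\ge L^2-16>0$, and $M$ has positive degree on $E_x$ and $E_y$. On the strict transform of a curve $C\subset X$ its degree is
$$L\cdot C-2\mult_xC-2\mult_yC>0.$$
Thus $M$ is ample by the Nakai--Moishezon criterion. By Serre vanishing, we can fix $q=p^e$ such that
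$$H^1\big(Y,\pi^*\omega_X\otimes\oo_Y(qM)\big)=0.$$
The direct image of this line bundle is $I^{2q}\omega_X(qL)$. By the Leray spectral sequence, $H^1(X,I^{2q}\omega_X(qL))$ injects into the group above, so it vanishes too. Hence the restriction map
$$r_q\colon H^0\big(X,\omega_X(qL)\big)\longrightarrow H^0\big(X,\omega_X(qL)\otimes\oo_X/I^{2q}\big)$$
is surjective.

A monomial of degree $2q$ in two local coordinates is divisible by the $q$-th power of one of them. Therefore
$$I^{2q}=\mm_x^{2q}\mm_y^{2q}\subseteq\mm_x^{[q]}\mm_y^{[q]}=I^{[q]}.$$
By \eqref{trace} and \eqref{linear}, the trace induces a surjection
$$\overline T\colon F^e_*\big(\omega_X(qL)\otimes\oo_X/I^{2q}\big)\longrightarrow\omega_X(L)\otimes\oo_X/I.$$
These sheaves have finite support, so $\overline T$ is also surjective on global sections. In the commutative diagram of abelian groups
$$\xymatrix{
H^0\big(X,\omega_X(qL)\big)\ar[r]^-{r_q}\ar[d]_T & H^0\big(X,\omega_X(qL)\otimes\oo_X/I^{2q}\big)\ar[d]^{\overline T}\\
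H^0\big(X,\omega_X(L)\big)\ar[r]^-{r} & H^0\big(X,\omega_X(L)\otimes\oo_X/I\big)
}$$
the maps $r_q$ and $\overline T$ are surjective, and hence so is $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{adjoint}]
Since $L-tD$ is nef and $t>2(a+3)\ge6$, we have $L^2\ge t^2D^2>16$. For every curve $C$ and every point $x$, Lemma \ref{multiplicity} gives
$$L\cdot C\ge t\,D\cdot C>2(a+3)\,D\cdot C\ge4\mult_xC.$$
So Proposition \ref{criterion} applies.
\end{proof}

\begin{rmk}
Theorems \ref{main} and \ref{adjoint} also hold in characteristic zero. Only Proposition \ref{criterion} uses Frobenius, and in characteristic zero it follows from Kodaira vanishing for $K_Y+M$.
\end{rmk}

\begin{rmk}
The argument bypasses the Fujita-type statement \cite[Theorem 1.4]{dcf} and does not reprove it, nor the vanishing theorems of \cite[Section 5]{dcf}. The examples of \cite{gzz} show that the lower bound on $t$ in Theorem \ref{adjoint} cannot be replaced by an absolute constant.
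\end{rmk}

\end{document}
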